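\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{\large\bf On the uniform convexity of double intersection bodies.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intersection body $IK$ of an origin-symmetric convex body $K\subset\R^n$
is convex by Busemann's theorem, but it may have flat faces. We show for all
$n\ge3$ that $I(IK)$ is uniformly convex of power type $2$, with a constant
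independent of $K$ and $n$, and that the optimal constant tends to the
Euclidean one as $n\to\infty$. This answers the question of Alfonseca and Kim
whether the intersection body operator improves convexity. In addition, we
obtain a central limit theorem for the Hessian of the section function, and
uniform ellipticity of the Busemann-Hausdorff area for a class of non-smooth
norms.
\end{abstract}

\section{Introduction}

\subsection{Busemann's theorem and uniform convexity}

Throughout, a \emph{body} is an origin-symmetric compact convex set
$K\subset\R^n$ with non-empty interior. It is called \emph{smooth} if its norm
$\|\cdot\|_K$ is of class $C^\infty$ on $\R^n\setminus\{0\}$. The
\emph{section function} of $K$ is the even $(-1)$-homogeneous function
\[
A_K(\xi):=\frac{\Hm^{n-1}(K\cap\xi^\perp)}{|\xi|},\qquad \xi\in\R^n\setminus\{0\}.
\]
Busemann \cite{Bu} proved that $1/A_K$ is a norm. Its unit ball is Lutwak's
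\emph{intersection body} $IK$ \cite{Lu}, and we write $I^2K:=I(IK)$. One has
$I(TK)=|\det T|\,T^{-\top}IK$ for $T\in GL(n)$, so that $I$ acts on isometry
classes of normed spaces.

Alfonseca and Kim \cite{AK} asked whether there is a quantitative version of
Busemann's theorem, that is, whether $I$ improves convexity instead of merely
preserving it. To measure convexity in a linearly invariant way, let $\tau(K)$
be the largest number $\tau\ge0$ such that
\begin{equation}\label{tau}
\tfrac12\big(\|x+y\|_K^2+\|x-y\|_K^2\big)\ge\|x\|_K^2+\tau\|y\|_K^2
\qquad\text{for all }x,y\in\R^n.
\end{equation}
Then $\tau(K)\le1$, with equality exactly for ellipsoids. The
\emph{modulus of convexity}
\[
\delta_K(\eps):=\inf\Big\{1-\Big\|\frac{x+y}2\Big\|_K:\ x,y\in K,\
\|x-y\|_K\ge\eps\Big\}
\]
satisfies $\delta_K(\eps)\ge1-\sqrt{1-\tau(K)\eps^2/4}\ge\tau(K)\eps^2/8$.

Two simple observations limit what can be expected. In the plane $IK$ is a
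rotated copy of $2K$, so nothing improves there. Moreover, one application of
$I$ does not suffice in any dimension: for the cube $K=[-1,1]^n$ one has
\begin{equation}\label{cube}
\|\xi\|_{IK}=2^{1-n}|\xi_n|\qquad\text{whenever }\
|\xi_n|\ge|\xi_1|+\dots+|\xi_{n-1}|,
\end{equation}
so $IK$ has a facet and $\tau(IK)=0$.

The results of \cite{AK} concern bodies of revolution. For these, $IK$ has the
same asymptotic behaviour near its equator as the Euclidean ball, and $I^2K$
is close to an ellipsoid in Banach-Mazur distance if the dimension is large.
If the norm of $K$ is already smooth and strongly convex, then so is the norm
of $IK$; this was shown, with a constant depending on $K$, by Overath and von
der Mosel \cite[Section 2.2]{OvdM}. Kim, Yaskin, and Zvavitch \cite{KYZ}
extended Busemann's theorem to $p$-convex bodies.

More is known about weaker measures of roundness. By Hensley's inequality
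\cite{He} the Banach-Mazur distance from $IK$ to the ball is bounded by a
universal constant. Fish, Nazarov, Ryabogin, and Zvavitch \cite{FNRZ} proved
that the ball is a local attractor of $I$, and Milman, Shabelman, and
Yehudayoff \cite{MSY} showed that for $n\ge3$ only ellipsoids satisfy
$I^2K=cK$. Very recently Shao \cite[Theorem 1.2]{Sh} found that for $n\ge475$
the operator $I$ contracts the logarithm of the isotropic constant, taken
relative to the ball. Estimates of this kind do not bound the curvature from
below, since every neighbourhood of the ball contains polytopes. As far as we
know, even the strict convexity of $I^2K$ for general $K$ has been open.

\subsection{Main results}

The letters $c,C$ denote positive constants that may change from line to line.
They are universal unless a dependence is indicated.

\medskip\noindent
{\bf Double intersection bodies.}
It turns out that the two observations above are the only obstructions.

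\begin{theorem}[Uniform convexity]\label{thm:main}
For every $n\ge3$ and every body $K\subset\R^n$,
\[
\tau(I^2K)\ge\max\Big\{c,\ 1-C\,\frac{\log^3n}{\sqrt n}\Big\}.
\]
In particular, $\delta_{I^2K}(\eps)\ge c\,\eps^2/8$ for all $\eps\in[0,2]$.
\end{theorem}

No regularity and no further symmetry of $K$ is assumed. The same bound holds
for all higher iterates of $I$, since these are double intersection bodies as
well. The exponent $2$ and the limit $1$ are optimal, as the ball shows. We
deduce Theorem \ref{thm:main} from a curvature bound in a fixed position. Call
$K$ \emph{isotropic} if the uniform probability measure on $K$ has the identity
as its covariance matrix. Every body has an isotropic linear image.

\begin{theorem}[Curvature bound]\label{thm:curv}
For $n\ge3$ there are numbers
$\lambda_n\ge\max\{c,\,1-Cn^{-1/2}\log^3n\}$ with the following property. If
$K\subset\R^n$ is an isotropic body, and if $M$ is the multiple of
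$\|\cdot\|_{I^2K}$ with $\max_{\Sp^{n-1}}M=1$, then $M-\lambda_n|\cdot|$ is
convex.
\end{theorem}

Our proof does not yield a numerical value for $c$, and we make no claim about
upper bounds for the curvature.

\medskip\noindent
{\bf A central limit theorem of second order.}
Let $X$ be uniformly distributed in an isotropic body $K$. Then
\begin{equation}\label{rho}
\rho_K(\xi):=\sqrt{2\pi}\,A_K(\xi)/\Hm^n(K)
\end{equation}
is $\sqrt{2\pi}$ times the density of $\xi\cdot X$ at zero. For a standard
Gaussian vector in place of $X$ this quantity equals $\rho_0(\xi):=1/|\xi|$.
In spite of \eqref{cube}, the two functions are close up to second order at
most points of \emph{every} great subsphere. We write $\|\cdot\|$ for the
Hilbert-Schmidt norm of a matrix or tensor.

\begin{theorem}[Hessian of the section function]\label{thm:clt}
Let $n\ge40$, let $K\subset\R^n$ be a smooth isotropic body, and let $\sigma$
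be the invariant probability measure on $\Sp^{n-1}\cap u^\perp$ for some
$u\in\Sp^{n-1}$. Then
\[
\int\|D^2\rho_K-D^2\rho_0\|^2\,d\sigma\le C\,\frac{\log^3n}{n}.
\]
\end{theorem}

Here $D^2$ is the full Hessian in $\R^n$, including the derivatives transversal
to $u^\perp$. For the isotropic ball one has
$\rho_K=(1-\frac3{4n}+O(n^{-2}))\rho_0$, and $\|D^2\rho_0\|^2=n+3$ on the
sphere. Hence the rate is optimal up to the logarithm.

\medskip\noindent
{\bf Ellipticity of the Busemann-Hausdorff area.}
In the normed space with unit ball $L$, the Hausdorff measure of a hypersurface
$\Sigma$ with Euclidean unit normal $\mathbf n$ is
\[
\area_L(\Sigma)=\int_\Sigma\omega_{n-1}\|\mathbf n\|_{IL}\,d\Hm^{n-1},
\]
where $\omega_{n-1}$ is the volume of the Euclidean unit ball of $\R^{n-1}$.

\begin{corollary}[Ellipticity]\label{cor:ell}
Let $K\subset\R^n$, $n\ge3$, be an isotropic body, and let $L$ be the dilate of
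$IK$ for which $\max_{\Sp^{n-1}}\omega_{n-1}\|\cdot\|_{IL}=1$. If a compact
oriented $C^1$-hypersurface $\Sigma$ has the same oriented boundary as a
bounded domain $\Omega$ in a hyperplane, then
\[
\area_L(\Sigma)-\area_L(\Omega)\ge
\lambda_n\big(\Hm^{n-1}(\Sigma)-\Hm^{n-1}(\Omega)\big).
\]
\end{corollary}

The unit ball $L$ need not be smooth or strictly convex here. Some assumption
on $L$ is necessary, since by \eqref{cube} no such inequality holds for the
cube.

\medskip\noindent
{\bf Method of proof and outline.}
Section \ref{sec:bochner} contains a quantitative form of Busemann's theorem.
It bounds the curvature of $IL$ at $u$ from below by an average of the
curvature of $L$ along $u^\perp$. It also shows that $IL$ can be almost flat at
$u$ only if $L$ is almost a cylinder along $u^\perp$, up to second order. In
Section \ref{sec:three} we exclude this behaviour for $L=IK$ by a computation
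in $\R^3$, which takes care of each fixed dimension. For large $n$ we use
Theorem \ref{thm:clt} instead, together with the moment estimates of Section
\ref{sec:moments}. All of this is put together in Section \ref{sec:proofs}.

\section{Second derivatives of section functions}

From now on $n\ge3$, $k:=n-1$, and $d:=n-2$. We identify $\R^k$ with
$e_n^\perp$ and write $x'$ for the orthogonal projection of $x\in\R^n$ onto
$\R^k$.

In polar coordinates, $A_K$ is a constant multiple of the spherical Radon
transform of $\|\cdot\|_K^{-k}$. This transform is injective on even continuous
functions and bijective on even smooth functions; see
\cite[Section 2.2]{OvdM} and the references given there. Therefore
\begin{equation}\label{smooth}
K\text{ is smooth}\quad\Longleftrightarrow\quad
A_K\in C^\infty(\R^n\setminus\{0\}).
\end{equation}

\subsection{Busemann's theorem with a remainder term}\label{sec:bochner}

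Let $L\subset\R^n$ be a smooth body with norm $N$, let $M:=\|\cdot\|_{IL}$, and
set
\[
Q(N):=\frac{D^2M(e_n)[e_1,e_1]}{M(e_n)}.
\]
Define $\varphi(x,t):=N(1,x,t)$ for $(x,t)\in\R^d\times\R$. Projecting the
section onto $\R^k$ and substituting $y=y_1(1,x)$ gives
\[
A_L(e_n-te_1)=\Hm^k\{y\in\R^k:N(y,ty_1)\le1\}=\frac2k\,V(t),\qquad
V(t):=\int_{\R^d}\varphi(x,t)^{-k}\,dx.
\]
We may differentiate twice under the integral, because $\varphi$ grows linearly
while $\varphi_t$ and $\varphi_{tt}$ are bounded. In what follows, $\varphi$
and its derivatives are evaluated at $t=0$, the operators $\nabla$ and $\Delta$
act on $x$, and $\langle\cdot\rangle$ is the mean with respect to the
probability measure $d\mu:=\varphi^{-k}dx/V(0)$. With
$a:=-V'(0)/V(0)=k\langle\varphi_t/\varphi\rangle$ we have
\begin{equation}\label{QV}
Q(N)=2a^2-V''(0)/V(0).
\end{equation}
The next lemma follows the $L^2$-method for inequalities of Pr\'ekopa type; see
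\cite{CK} and in particular \cite{Ng}. What we need from it are the remainder
terms. For $\psi\in C_c^\infty(\R^d)$ put
\begin{gather*}
\alpha:=\frac{\varphi_t+\nabla\psi\cdot\nabla\varphi}{\varphi},\qquad
\beta:=\frac{D^2_{(x,t)}\varphi\,[(\nabla\psi,1),(\nabla\psi,1)]}{\varphi}\ge0,\\
H:=D^2\psi-a\,\mathrm{Id},\qquad r:=\Delta\psi-k\alpha+a .
\end{gather*}

\begin{lemma}[Remainder terms]\label{lem:bochner}
For every $\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{bochner}
Q(N)\ge k\langle\beta\rangle+\frac1{2k}\langle\|H\|^2\rangle-3\langle r^2\rangle .
\end{equation}
Moreover, $\psi$ can be chosen so that $\langle r^2\rangle$ is arbitrarily
small.
\end{lemma}

\begin{proof}
For small $t$ the map $x\mapsto x+t\nabla\psi(x)$ is a diffeomorphism, so
\[
V(t)=\int_{\R^d}\varphi(x+t\nabla\psi,t)^{-k}\det(\mathrm{Id}+tD^2\psi)\,dx .
\]
At $t=0$ the logarithm of the integrand has first derivative
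$\Delta\psi-k\alpha=r-a$ and second derivative
$k\alpha^2-k\beta-\|D^2\psi\|^2$. Hence $\langle r\rangle=0$, and by \eqref{QV}
\[
Q(N)=a^2-\langle r^2\rangle+k\langle\beta\rangle
+\langle\|D^2\psi\|^2\rangle-k\langle\alpha^2\rangle .
\]
We insert $\|D^2\psi\|^2=\|H\|^2+2a\tr H+da^2$ and
\begin{equation}\label{alpha}
\alpha=a+(\tr H-r)/k .
\end{equation}
Since $k=d+1$ and $\langle r\rangle=0$, all terms containing $a$ cancel:
\[
Q(N)=k\langle\beta\rangle+\langle\|H\|^2\rangle
-\frac1k\langle(\tr H-r)^2\rangle-\langle r^2\rangle .
\]
Now \eqref{bochner} follows from
\[
(\tr H-r)^2\le\big(1+\tfrac1{2d}\big)(\tr H)^2+(1+2d)r^2
\le\big(d+\tfrac12\big)\|H\|^2+2kr^2 .
\]

For the last assertion write $r=\mathcal L\psi-(k\varphi_t/\varphi-a)$, where
$\mathcal L\psi:=\varphi^k\operatorname{div}(\varphi^{-k}\nabla\psi)$. The
bracket is bounded and has mean zero. It thus suffices to show that any
$f\in L^2(\mu)$ orthogonal to $\mathcal L(C_c^\infty)$ is constant. Such an $f$
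is a smooth solution of $\mathcal Lf=0$. Testing this equation with $\chi^2f$
gives $\langle\chi^2|\nabla f|^2\rangle\le4\langle f^2|\nabla\chi|^2\rangle$
for all $\chi\in C_c^\infty(\R^d)$. Letting $\chi\uparrow1$ with
$\sup|\nabla\chi|\to0$ we obtain $\nabla f=0$.
\end{proof}

For the first consequence we introduce the transversal curvature
\begin{equation}\label{kappa}
\kappa(y):=\inf\{D^2N(y)[z,z]:z\in\R^n,\ z_n=1\}\ge0,\qquad
y\in\R^k\setminus\{0\},
\end{equation}
and the probability measure $\nu$ on $\R^k$ with density proportional to
$e^{-N^2/2}$.

\begin{corollary}[Averaged curvature]\label{cor:average}
One has $Q(N)\ge\int_{\R^k}y_1^2\,N(y)\kappa(y)\,d\nu(y)$.
\end{corollary}

\begin{proof}
The function $F(y):=y_1^2\kappa(y)/N(y)$ is even and $0$-homogeneous, and
$\beta(x)\ge F(1,x)$ for every $\psi$. Thus
$Q(N)\ge k\langle F(1,\cdot)\rangle$ by Lemma \ref{lem:bochner}. The
substitution $y=y_1(1,x)$ and the identity
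$\int_0^\infty s^{k+1}e^{-s^2/2}ds=k\int_0^\infty s^{k-1}e^{-s^2/2}ds$ show
that $k\langle F(1,\cdot)\rangle=\int FN^2\,d\nu$.
\end{proof}

\begin{corollary}[Almost cylinders]\label{cor:cylinder}
There is a constant $C_1=C_1(n)$, and for all $R\ge1$ and $\eps>0$ there is
$\delta=\delta(n,R,\eps)>0$, such that the following holds. If
$\frac12|\cdot|\le N\le2|\cdot|$ and $Q(N)<\delta$, then some $Z\in\R^n$ with
$Z_n=1$ and $|Z|\le C_1$ satisfies
\begin{equation}\label{cylinder}
\int_{[-R,R]^d}\big((\partial_ZN)^2+\partial_Z^2N\big)(1,x,0)\,dx\le\eps .
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $\eps\le1$ and that $R\ge R_0$, where $R_0=R_0(n)$ is chosen
below. Note that $N$ is $2$-Lipschitz. In the first part of the proof the
constants depend on $n$ and $R$.

On the cube $W:=[-2R,2R]^d$ both $\varphi$ and the density of $\mu$ lie between
positive constants. By Lemma \ref{lem:bochner} there is therefore a $\psi$ with
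\[
\int_W(\beta+\|H\|^2+r^2)\,dx\le C\delta .
\]
Let $z\in\R^d$ be the Lebesgue mean of $\nabla\psi-ax$ over $W$, and put
$\zeta:=\nabla\psi-ax-z$. Since $D\zeta=H$, Poincar\'e's inequality gives
$\int_W(|\zeta|^2+\|D\zeta\|^2)\,dx\le C\delta$. The vector $Z:=(-a,z,1)$
satisfies
\[
Z=(0,\nabla\psi,1)-a(1,x,0)-(0,\zeta,0)\qquad\text{for all }x .
\]
At the point $(1,x,0)$, Euler's relations and $D^2N\ge0$ now yield
\[
\partial_ZN=(\alpha-a)\varphi-\zeta\cdot\nabla\varphi,\qquad
\partial_Z^2N\le2\varphi\beta+2|\zeta|^2\Delta\varphi .
\]
By \eqref{alpha}, the square of the first expression has integral at most
$C\delta$ over $W$. For the second take $0\le\chi\in C_c^\infty(W)$ with
$\chi=1$ on $[-R,R]^d$. Then $\Delta\varphi\ge0$ and
\[
\int\chi|\zeta|^2\Delta\varphi\,dx
=-\int\nabla(\chi|\zeta|^2)\cdot\nabla\varphi\,dx\le C\delta .
\]
This proves \eqref{cylinder} for small $\delta$.

It remains to bound $Z'=Z-e_n$ independently of $R$. An integration by parts
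gives
\[
\int_{\R^k}(\partial_{Z'}N)(Z'\cdot y)\,e^{-N}dy
=|Z'|^2\int_{\R^k}e^{-N}dy\ge c(n)|Z'|^2 .
\]
The integrand on the left is bounded by $2|Z'|^2|y|e^{-|y|/2}$. So we can fix
$R_0(n)$ such that the complement of the double cone
$\{\max_i|y_i|\le R_0|y_1|\}$ contributes at most $\frac12c(n)|Z'|^2$. By
homogeneity the double cone itself contributes at most
\[
C(n)|Z'|\int_{[-R_0,R_0]^d}\big(|\partial_ZN|(1,x,0)+2\big)\,dx\le C(n)|Z'|,
\]
where we used \eqref{cylinder} with $\eps\le1$. Hence $|Z'|\le C(n)$.
\end{proof}

\subsection{Intersection bodies in three-space are not cylindrical}\label{sec:three}

The following lemma is in the spirit of Koldobsky's second derivative test
\cite{Ko}, but the convexity of $D$ is essential here: every smooth body in
$\R^3$ is a limit of intersection bodies of star bodies \cite{Ga}.

\begin{lemma}[Non-degeneracy]\label{lem:three}
For every $\Lambda\ge1$ there are $R\ge1$ and $\eps_0>0$ such that every smooth
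body $D\subset\R^3$ with $\Lambda^{-1}\le A_D\le\Lambda$ on $\Sp^2$ satisfies
\begin{equation}\label{three}
\int_{-R}^R\big(|\partial_3A_D|^2+|\partial_3^2A_D|\big)(1,s,0)\,ds\ge\eps_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: two identities.}
Set $g_j(x_1,x_2):=\int x_3^j\,\mathbf 1_D(x)\,dx_3$ for $j=1,2$. We claim that
\begin{align}
-\int_{-R}^R\partial_3A_D(1,s,0)\,ds
&=\int_\R\frac{g_1(r,\frac rR)-g_1(-r,\frac rR)}{r}\,dr,\label{id1}\\
\int_{-R}^R\Big(1-\frac{|s|}R\Big)\partial_3^2A_D(1,s,0)\,ds
&=\int_\R\frac{g_2(r,\frac rR)+g_2(-r,\frac rR)-2g_2(0,\frac rR)}{r^2}\,dr.
\label{id2}
\end{align}
The integrands on the right are bounded and compactly supported, since the
$g_j$ are smooth near the origin. We have
$A_D(1,s,t)=\iint\mathbf 1_D(-sx_2-tx_3,x_2,x_3)\,dx_2dx_3$. If $\mathbf 1_D$
is replaced by a function in $C_c^\infty(\R^3)$, here and in the definition of
$g_j$, then the $j$-th derivative in $t$ at $t=0$ equals
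$(-1)^j\int\partial_1^jg_j(-sx_2,x_2)\,dx_2$. Both identities then follow by
integrating in $s$ and substituting $r=Rx_2$. We apply this to the smooth
function $\int\mathbf 1_{\lambda D}\,\chi(\lambda)\,d\lambda$, where
$\chi\in C_c^\infty((0,\infty))$ and $\int\lambda^2\chi\,d\lambda=1$. Both
sides of \eqref{id1} and \eqref{id2} are multiplied by $\lambda^2$ when $D$ is
replaced by $\lambda D$, so the identities hold for $D$ itself.

\emph{Step 2: passage to a limit.}
By John's theorem $D$ is comparable to an ellipsoid. The pairwise products of
its three semi-axes are bounded above and below in terms of $\Lambda$, and
hence so are the semi-axes. Thus all admissible bodies lie between two fixed
balls centred at the origin.

Suppose that the lemma fails. Then there are admissible bodies $D_i$ for which
the integral in \eqref{three} with $R=i$ is at most $i^{-2}$. The left-hand
sides of \eqref{id1} and \eqref{id2} for $D_i$ and $R=i$ tend to zero. After
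passing to a subsequence, $D_i$ converges to a body $D_\infty$. The
corresponding functions $g_j^{i}$ are uniformly bounded, have uniformly bounded
supports, and converge to $g_j^\infty$ locally uniformly off the boundary of
the projection of $D_\infty$ onto $\R^2$.

Over a fixed disc about $0\in\R^2$ the body $D_i$ is given by
$-f_i(-x_1,-x_2)\le x_3\le f_i(x_1,x_2)$, where the $f_i$ are positive,
concave, uniformly bounded, and uniformly Lipschitz. So the $g_1^i$ are
uniformly Lipschitz on this disc, and the integrands in \eqref{id1} are
uniformly bounded. On the same disc,
\[
f_i(r,t)^3+f_i(-r,t)^3-2f_i(0,t)^3
\le3f_i(0,t)^2\big(f_i(r,t)+f_i(-r,t)-2f_i(0,t)\big)+Cr^2\le Cr^2
\]
with $C=C(\Lambda)$. As $3g_2^i(x)=f_i(x)^3+f_i(-x)^3$, the integrands in
\eqref{id2} are bounded from above by $C\min\{1,r^{-2}\}$. Recall that
$g_1^\infty$ is odd and $g_2^\infty$ is even. Dominated convergence and Fatou's
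lemma therefore give
\begin{equation}\label{limit}
\int_0^\infty\frac{g_1^\infty(r,0)}r\,dr=0,\qquad
\int_0^\infty\frac{g_2^\infty(r,0)-g_2^\infty(0,0)}{r^2}\,dr\ge0 .
\end{equation}

\emph{Step 3: a planar inequality.}
Write $D_\infty\cap\{x_2=0\}$ as $\{|r|\le r_0,\ -f(-r)\le x_3\le f(r)\}$ with
$f$ concave. The vertical chord over $r$ has length $\ell(r)=f(r)+f(-r)$ and
midpoint $b(r)=\frac12(f(r)-f(-r))$. Put $\ell=b=0$ for $r>r_0$, and
$\ell_0:=\ell(0)>0$. Then
\[
g_1^\infty(r,0)=\ell b,\qquad g_2^\infty(r,0)=\tfrac1{12}\ell^3+\ell b^2 .
\]
Let $p$ be a supergradient of $f$ at $0$. For $0\le r\le r_0$ the numbers
$f(0)-pr-f(-r)$ and $f(0)+pr-f(r)$ are non-negative. Their sum is $\ell_0-\ell$
and their difference is $2(b-pr)$, so $|b-pr|\le\frac12(\ell_0-\ell)$. By the
first relation in \eqref{limit} the function $b/r$ has mean zero with respect
to $\ell\,dr$. Hence
\[
\int_0^\infty\ell\,\frac{b^2}{r^2}\,dr
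\le\int_0^\infty\ell\Big(\frac br-p\Big)^2dr
\le\int_0^\infty\frac{\ell(\ell_0-\ell)^2}{4r^2}\,dr .
\]
Since
$\ell_0^3-\ell^3-3\ell(\ell_0-\ell)^2=(\ell_0-\ell)\big((\ell_0-\ell)^2+3\ell^2\big)$,
we conclude that
\[
\int_0^\infty\frac{g_2^\infty(r,0)-g_2^\infty(0,0)}{r^2}\,dr\le
-\int_0^\infty\frac{(\ell_0-\ell)\big((\ell_0-\ell)^2+3\ell^2\big)}{12r^2}\,dr<0 .
\]
This contradicts the second relation in \eqref{limit}.
\end{proof}

\subsection{Moments of log-concave vectors}\label{sec:moments}

All random vectors in this subsection have even log-concave densities. This
class is closed under surjective linear maps. A vector is \emph{isotropic} if
its covariance matrix is the identity. We use three known facts.
\begin{enumerate}
\item[(L1)] (Hensley \cite{He}.) An even log-concave probability density $f$ on
$\R$ with variance $s^2$ satisfies
$1/(\sqrt{12}\,s)\le f(0)=\max f\le1/(\sqrt2\,s)$.
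\item[(L2)] (See \cite[Chapter 2]{BGVV}.) If $Y$ is isotropic in $\R^l$, then
its density is bounded by a constant depending only on $l$. Moreover,
$\E|\theta\cdot Y|^q\le C_q|\theta|^q$ and $\E|Y|^q\le C_ql^{q/2}$ for $q\ge2$.
\item[(L3)] (Klartag \cite{Kl}.) There is a number $P=P_n$ with
$1\le P\le C\log n$ such that for every $Y$ in $\R^l$, $l\le n$, and every
locally Lipschitz function $f$ with $\E f(Y)^2<\infty$,
\[
\Var f(Y)\le P\,\|\Cov Y\|_{\rm op}\,\E|\nabla f(Y)|^2 .
\]
\end{enumerate}
By (L2), independent isotropic vectors $Y,Z$ in $\R^l$ satisfy
\begin{equation}\label{moments}
\E|Y\cdot Z|^q\le C_ql^{q/2}\quad(q\ge2),\qquad\qquad
\E|Y|^{-q}\le C_ql^{-q/2}\quad(q\in\mathbb N,\ q<l).
\end{equation}
To see the second bound choose $J=\lfloor l/(q+1)\rfloor$ disjoint blocks
$Y^1,\dots,Y^J$ of $q+1$ coordinates each. Their densities are bounded, so
$\E|Y^j|^{-q}\le C_q$. By convexity,
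$|Y|^{-q}\le J^{-1-q/2}\sum_j|Y^j|^{-q}$.

\begin{lemma}[Weighted moment tensors]\label{lem:tensors}
Let $n\ge40$, let $X$ be isotropic in $\R^n$, let $\Gamma$ be a standard
Gaussian vector in $\R^n$, and put $w(x):=\sqrt k/|x'|$. Then
\[
\big\|\E\,w(X)^3X^{\otimes2}-\mathrm{Id}\big\|\le\frac{CP}{\sqrt n},\qquad
\big\|\E\,w(X)^5X^{\otimes4}-\E\,\Gamma^{\otimes4}\big\|\le CP^{3/2}\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $F:=|X'|^2-k$. By (L3) we have $\E F^2\le4Pk$ and
\[
\E F^4\le(4Pk)^2+16P\,\E\big(F^2|X'|^2\big)\le(4Pk)^2+CPk\,(\E F^4)^{1/2}.
\]
Thus $t:=|X'|^2/k$ satisfies $\E t=1$ and $\E(t-1)^4\le CP^2/n^2$. We have
$w:=w(X)=t^{-1/2}$ and the elementary bounds
\[
|w^j-1|\le C|t-1|(1+w^j)\quad(j=3,5),\qquad
\big|w^3-1+\tfrac32(t-1)\big|\le C(t-1)^2(1+w^3).
\]
Since $\E w^{20}\le C$ by \eqref{moments}, they imply
\begin{equation}\label{w}
\E(w^j-1)^2\le CP/n\quad(j=3,5),\qquad|\E w^3-1|\le CP/n .
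\end{equation}

Let $S$ be a symmetric matrix with $\|S\|=1$. Then $|\tr S|\le\sqrt n$, and
$\Var S[X,X]\le4P$ by (L3). The first assertion now follows from \eqref{w} and
\[
\E\,(w^3-1)S[X,X]=(\E w^3-1)\tr S+\Cov\big(w^3,S[X,X]\big).
\]

For the second assertion let $Y$ be an independent copy of $X$. By the
Cauchy-Schwarz inequality, \eqref{moments}, and \eqref{w},
\[
\big\|\E(w^5-1)X^{\otimes4}\big\|^2
=\E\,(w(X)^5-1)(w(Y)^5-1)(X\cdot Y)^4\le CPn .
\]
It remains to estimate $B:=\E X^{\otimes4}-\E\Gamma^{\otimes4}$. For a
symmetric $3$-tensor $S$ with $\|S\|=1$ consider the Appell polynomial
(compare \cite[Lemma 2.1]{Sh})
\[
f(x):=S[x,x,x]-3\sum_jS[x,e_j,e_j].
\]
Since $X$ is even and isotropic, $f(X)$, $\nabla f(X)$, and $D^2f(X)$ have mean
zero. Three applications of (L3) give $\E f(X)^2\le36P^3$. On the other hand,
Wick's formula shows that $\E f(X)X_i$ is the scalar product of
$B[e_i,\cdot,\cdot,\cdot]$ with $S$. Hence
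$\|B[e_i,\cdot,\cdot,\cdot]\|^2\le36P^3$ for each $i$, and
$\|B\|^2\le36P^3n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

{\bf The Hessian of the section function.}
We express the mean square deviation by means of two independent copies of the
random vector. This device is familiar from the study of typical marginals;
see \cite{BCG}.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We may assume $u=e_n$. Put $h:=\rho_K-\rho_0$, and let $m$ be the difference of
the uniform probability measure on $K$ and the standard Gaussian measure on
$\R^n$. With $\phi_t(s):=t^{-1/2}e^{-s^2/(2t)}$ define
\[
h_t(\xi):=\int\phi_t(\xi\cdot x)\,dm(x).
\]
Then $D^2h_t(\xi)\to D^2h(\xi)$ as $t\downarrow0$, for every $\xi\ne0$. Indeed,
since $K$ is smooth, the density at $s$ of the image of $m$ under
$x\mapsto\xi\cdot x$ is a smooth function of $(\xi,s)$ for $s$ near $0$. Away
from $s=0$ the function $\phi_t$ tends to zero in $C^2$.

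Let $G$ be a standard Gaussian vector in $\R^k$. The quantity
$\E\,\phi_t''(G\cdot x)\phi_t''(G\cdot y)$ is $2\pi$ times the derivative
$\partial_1^2\partial_2^2$, taken at the origin, of the centred planar Gaussian
density with variances $v_1=|x'|^2+t$, $v_2=|y'|^2+t$ and covariance
$x'\cdot y'$. It therefore equals
\[
(v_1v_2)^{-3/2}\,g\Big(\frac{x'\cdot y'}{\sqrt{v_1v_2}}\Big),\qquad
\text{where}\quad g(s):=\frac{1+2s^2}{(1-s^2)^{5/2}},
\]
and it increases as $t\downarrow0$. Multiplying by $(x\cdot y)^2$ and
integrating against $m\otimes m$ gives $\E\|D^2h_t(G)\|^2$. We apply Fatou's
lemma to this expectation, and monotone convergence to each of the four
products of probability measures that make up $m\otimes m$. The estimates below
show that the four limits are finite. Since $D^2h$ is $(-3)$-homogeneous and
$\E|G|^{-6}\ge k^{-3}$, the result is
\begin{equation}\label{kernel}
\int\|D^2h\|^2d\sigma\le\iint(x\cdot y)^2\,w(x)^3w(y)^3\,g(s)\,dm(x)\,dm(y),
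\qquad s:=\frac{w(x)w(y)}{k}\,x'\cdot y' .
\end{equation}

Write $g(s)=1+\frac92s^2+\tilde g(s)$, where
$|\tilde g(s)|\le Cs^4(1-s^2)^{-5/2}$. The first two terms contribute
\[
\Big\|\int w^3\,x\otimes x\,dm\Big\|^2+
\frac9{2k^2}\Big\|\int w^5\,x\otimes x\otimes x'\otimes x'\,dm\Big\|^2
\le\frac{CP^2}n+\frac{CP^3}n
\]
to \eqref{kernel}. Here we applied Lemma \ref{lem:tensors} to both parts of
$m$, and used that the entries of $x\otimes x\otimes x'\otimes x'$ are among
those of $x^{\otimes4}$.

For the remainder let $Y,Z$ be independent, each of them uniform in $K$ or
standard Gaussian. Let $Z''$ be the projection of $Z'$ onto the orthogonal
complement of $Y'$ in $\R^k$. Given $Y$, this is an isotropic log-concave
vector in dimension $k-1\ge38$, and $1-s^2=|Z''|^2/|Z'|^2$. Hence $\tilde g$
contributes at most four terms of the form
\[
\frac C{k^4}\,\E\Big[(Y\cdot Z)^2\,(Y'\cdot Z')^4\,w(Y)^7\,w(Z)^2\,
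\big(\sqrt k/|Z''|\big)^5\Big].
\]
By H\"older's inequality with five equal exponents and \eqref{moments}, each of
them is at most $Ck^{-4}n^3\le C/n$. Since $P\le C\log n$, the theorem follows.
\end{proof}

\noindent
{\bf Double intersection bodies.}
If $K$ is a smooth isotropic body, then $N_K:=1/\rho_K$ is a smooth norm by
Busemann's theorem and \eqref{smooth}. Its unit ball is a dilate of $IK$, and
(L1) gives
\begin{equation}\label{hensley}
\tfrac12|\cdot|\le N_K\le2|\cdot| .
\end{equation}
Let $q_n$ be the infimum of $\min\{1,Q(N_K)\}$ over all smooth isotropic bodies
$K\subset\R^n$. This class is invariant under orthogonal maps. So for each of
its members, any positive multiple $M$ of $\|\cdot\|_{I^2K}$ satisfies
\begin{equation}\label{qn}
D^2M(u)[v,v]\ge q_nM(u)\qquad\text{for all orthonormal }u,v\in\R^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
In Steps 1--3 the body $K$ is smooth and isotropic, $X$ is uniform in $K$, and
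we abbreviate $\rho:=\rho_K$ and $N:=N_K$.

\emph{Step 1: $q_n>0$ for every $n\ge3$.}
Take $C_1$ from Corollary \ref{cor:cylinder}. For $Z\in\R^n$ with $Z_n=1$ and
$|Z|\le C_1$, and for $\bar x\in[-1,1]^{n-3}$, define $T:\R^3\to\R^n$ by
\[
T\xi:=\xi_1(1,0,\bar x,0)+\xi_2e_2+\xi_3Z .
\]
(The entry $\bar x$ is absent if $n=3$.) The ratio $|T\xi|/|\xi|$ lies between
positive constants depending only on $n$. Let $f$ be the even log-concave
density of $T^\top X$ on $\R^3$. By a theorem of Ball \cite{Ba}, the function
$y\mapsto(\int_0^\infty f(ry)r^{p-1}dr)^{-1/p}$ is a norm for every such
density and every $p\ge1$. With $p=2$ we see that
\[
D:=\Big\{y\in\R^3:\ 2\sqrt{2\pi}\int_0^\infty f(ry)\,r\,dr\ge1\Big\}
\]
is a body. Polar coordinates in $\xi^\perp$ give
\[
A_D(\xi)=\frac{\sqrt{2\pi}}{|\xi|}\int_{\xi^\perp}f\,d\Hm^2=\rho(T\xi).
\]
Hence $D$ is smooth by \eqref{smooth}. By \eqref{hensley} it satisfies the
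hypothesis of Lemma \ref{lem:three} with some $\Lambda=\Lambda(n)$. That lemma
provides $R$ and $\eps_0$, depending only on $n$, such that
\[
\int_{-R}^R\big(|\partial_Z\rho|^2+|\partial_Z^2\rho|\big)(1,s,\bar x,0)\,ds
\ge\eps_0 .
\]
At these points $N\ge\frac12$, so the integrand is at most
$32\big((\partial_ZN)^2+\partial_Z^2N\big)$. Integrating over $\bar x$ we find
that \eqref{cylinder} with $\eps=\eps_0/64$ fails for every admissible $Z$.
Corollary \ref{cor:cylinder} thus gives $Q(N)\ge\delta(n,R,\eps_0/64)$.

\emph{Step 2: for large $n$ the measure $\nu$ is almost Gaussian.}
Let $\nu$ be as in Corollary \ref{cor:average}, and let $\gamma$ be the
standard Gaussian measure on $\R^k$. Put $h:=\rho-\rho_0$ and
$\eta:=n^{-1/2}\log^{3/2}n$. The components of $\nabla h$ are odd, so
Poincar\'e's inequality on $\Sp^{k-1}$ and Theorem \ref{thm:clt} give
\[
\int|\nabla h|^2d\sigma\le\frac1{k-1}\int\|D^2h\|^2d\sigma\le\frac{C\eta^2}k .
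\]
Let $\Psi:=\frac12(N^2-|\cdot|^2)$. At a unit vector $\theta$ we have
$\nabla\Psi=-\rho^{-3}\nabla h+(\rho^{-3}-1)\theta$ and
$\rho-1=h=-\theta\cdot\nabla h$. Thus $|\nabla\Psi|\le C|\nabla h|$ on the
sphere by \eqref{hensley}, and by homogeneity
\begin{equation}\label{fisher}
\int|\nabla\Psi|^2d\gamma\le C\eta^2 .
\end{equation}

In order to apply (L3) to $\nu$ we need a bound on its covariance, which we
obtain by a continuity argument. For $t\in[0,1]$ let $\nu_t$ be the probability
measure proportional to $e^{-t\Psi}\gamma$. It is even and log-concave, with
$\nu_0=\gamma$ and $\nu_1=\nu$. The function
$v(t):=\|\Cov\nu_t\|_{\rm op}$ is continuous, and $v(0)=1$. Put
$f:=(d\gamma/d\nu_t)^{1/2}$. By the Cauchy-Schwarz inequality, (L3), and
\eqref{fisher}, the total variation distance satisfies
\begin{equation}\label{tv}
d_{TV}(\gamma,\nu_t)^2=\Big(\frac12\int|f^2-1|\,d\nu_t\Big)^2
\le\Var_{\nu_t}f\le\frac{Pv(t)}4\int|\nabla\Psi|^2d\gamma\le CPv(t)\eta^2 .
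\end{equation}
Let $n$ exceed a suitable universal constant. If $v(t)\le7$, then
$d_{TV}(\gamma,\nu_t)\le0.05$ by \eqref{tv}. So every slab
$\{|\theta\cdot y|\le1\}$ with $|\theta|=1$ has $\nu_t$-measure at least $0.6$,
and (L1) gives $v(t)\le2/0.6^2<6$. By continuity $v(t)<6$ for all $t\in[0,1]$,
and hence
\begin{equation}\label{tv2}
d_{TV}(\gamma,\nu)\le C\eta\sqrt{\log n}.
\end{equation}

\emph{Step 3: $q_n\ge1-Cn^{-1/2}\log^3n$.}
It suffices to consider large $n$. For $y\in\R^k\setminus\{0\}$ put
$\theta:=y/|y|$ and $\Theta(y):=\|D^2h(\theta)\|$. Euler's relations give
$|h(\theta)|\le|\nabla h(\theta)|\le\Theta/2$. If $\Theta\le1$, then the
formula $D^2N=-\rho^{-2}D^2\rho+2\rho^{-3}\nabla\rho\otimes\nabla\rho$ shows
that
\[
\|D^2N(\theta)-(\mathrm{Id}-\theta\otimes\theta)\|_{\rm op}\le C\Theta .
\]
In \eqref{kappa} we may restrict to $z\perp\theta$, because
$D^2N(\theta)\theta=0$ and $\theta_n=0$. All these $z$ satisfy $|z|\ge1$. Since
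$N\kappa$ is non-negative and $0$-homogeneous, it follows that
$N\kappa\ge(1-C\Theta)_+$ on all of $\R^k\setminus\{0\}$.

Let $F(y):=\min\{y_1^2,4\log n\}\,(1-C\Theta(y))_+$. By Corollary
\ref{cor:average}, \eqref{tv2}, and Theorem \ref{thm:clt},
\begin{align*}
Q(N)\ge\int F\,d\nu&\ge\int F\,d\gamma-C\eta\log^{3/2}n\\
&\ge1-\frac Cn-C\Big(\int\Theta^2d\gamma\Big)^{1/2}-C\eta\log^{3/2}n
\ \ge\ 1-C\,\frac{\log^3n}{\sqrt n}.
\end{align*}

\emph{Step 4: conclusion.}
Steps 1 and 3 together show that $\inf_{n\ge3}q_n>0$. Put
$\omega:=\sqrt{1-q_n}$. Then the numbers
\[
\lambda_n:=q_n\cos(\pi\omega/2)
\]
obey the lower bound stated in the theorem. Let $K$ be smooth and isotropic,
and let $M$ be normalized as in the theorem. Restrict $M$ to a great circle,
parametrized by arc length $s$ from a maximum point of $M$. Then $M(0)=1$,
$M'(0)=0$, and $M''+\omega^2M\ge0$ by \eqref{qn}. Variation of constants gives
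$M(s)\ge\cos\omega s$ for $0\le s\le\pi/2$. As $M$ is even,
$M\ge\cos(\pi\omega/2)$ on the whole sphere. Now \eqref{qn} yields
$D^2M\ge\lambda_nD^2|\cdot|$ on $\R^n\setminus\{0\}$, so
$M-\lambda_n|\cdot|$ is convex.

An arbitrary isotropic body is a Hausdorff limit of smooth bodies. These can be
made isotropic by linear maps converging to the identity. Since $I$ is
continuous and convexity is preserved under pointwise limits, the theorem holds
in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inequality \eqref{tau} is invariant under linear maps and passes to limits. So
we may assume that $K$ is smooth and isotropic. Let $M$ and
$\lambda:=\lambda_n$ be as in Theorem \ref{thm:curv}. Then
$U:=M-\lambda|\cdot|$ is a seminorm with $U\le(1-\lambda)|\cdot|$. In
particular $M\ge\lambda|\cdot|$ and $|\nabla U|\le1-\lambda$. For a unit vector
$u$ and $y=tu+v$ with $v\perp u$ we have
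\[
\tfrac12D^2(M^2)(u)[y,y]\ge\lambda^2|v|^2+(\nabla M(u)\cdot y)^2=:S^2,
\qquad S\ge0 .
\]
From $\nabla M(u)\cdot y=tM(u)+\nabla U(u)\cdot v$ we get
$\lambda|t|\le|\nabla M(u)\cdot y|+(1-\lambda)|v|$. The triangle inequality in
$\R^2$ then gives
\[
\lambda|y|\le S+(1-\lambda)|v|\le S/\lambda .
\]
Hence $M^2-\lambda^4|\cdot|^2$ is convex. Since $|y|\ge M(y)$, this implies
\eqref{tau} for the norm $M$ with $\tau=\lambda_n^4$.
\end{proof}

\noindent
{\bf The Busemann-Hausdorff area.}
The last statement is a direct consequence of the curvature bound.

\begin{proof}[Proof of Corollary \ref{cor:ell}]
The integrand $\omega_{n-1}\|\cdot\|_{IL}$ is the norm $M$ of Theorem
\ref{thm:curv}, so $U:=M-\lambda_n|\cdot|$ is a seminorm. By Stokes' theorem
the unit normals of $\Sigma$ and $\Omega$ have the same integral, and the
normal of $\Omega$ is constant. Therefore
\[
\int_\Sigma U(\mathbf n)\,d\Hm^{n-1}\ge
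U\Big(\int_\Sigma\mathbf n\,d\Hm^{n-1}\Big)
=\int_\Omega U(\mathbf n)\,d\Hm^{n-1},
\]
which is the assertion.
\end{proof}

\end{document}
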